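\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}

\title{Classifying scissors automorphism groups}
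\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we classify groups of transformations that cut a region $P$
of a homogeneous space into finitely many pieces and reassemble it by
elements of a dense subgroup $G$ of a Lie group.
Stein's groups are the affine examples in dimension one.
Our main result says that every isomorphism between such groups is geometric,
so that the abstract group determines the geometry and
the scissors congruence class of $P$.
It applies to every dense subgroup of a perfect linear Lie group,
in every dimension, and to higher-dimensional Stein groups.
In particular, two polytopes in Euclidean, spherical or hyperbolic space
have isomorphic scissors automorphism groups if and only if they are
scissors congruent up to similarity.
The proof uses the fact that iterated commutators approach the identity
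much faster than they acquire discontinuities.
\end{abstract}

\section{Introduction}

The elements of Thompson's group $V$ cut an interval into finitely many pieces
and put it back together by affine maps.
By varying the permitted maps and cut points one obtains
the Higman-Thompson groups, Stein's groups $V(\Gamma,\Lambda,\ell)$ \cite{St},
and groups of interval exchanges.
It is natural to ask how much of the defining data can be read off
from the abstract group, and in dimension one a good deal is known.
R. Bieri and R. Strebel \cite{BS} and I. Liousse \cite{Lio} treated
groups of piecewise linear homeomorphisms with non-cyclic slope group.
C. Novak \cite{No} determined the automorphisms of the group of all interval
exchanges, and N. Matte Bon \cite{MB} and O. Tanner \cite{Ta} classified
natural countable subgroups of it.
H. Matui \cite{Ma} proved that Stein's group determines
the slope group $\Lambda$, the module $\Gamma$ up to scaling,
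and the class of $\ell$,
when $\Lambda$ is finitely generated and $\rank\Gamma\geq2$.

The same construction makes sense in any geometry.
For a Euclidean, spherical or hyperbolic polytope $P$,
it gives the scissors automorphism group $\Aut(P)$,
which consists of the scissors congruences from $P$ to itself.
A. Kupers, E. Lemann, C. Malkiewich, J. Miller and R. Sroka \cite{KLMMS}
proved that the homology of $\Aut(P)$ depends only on the ambient space.
Thus homology cannot tell whether the group depends on $P$ at all.
For groups of rectangle exchanges,
Y. Cornulier and O. Lacourte \cite[Question 1.14]{CL} asked
whether all isomorphisms are geometric.
We know of no earlier classification for piecewise isometries of
dimension at least two when rotations are allowed.

In this paper, we prove a rigidity theorem that covers these groups and
many others (Theorem \ref{main} and Theorem \ref{classification}).
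We consider a dense subgroup $G$ of a linear Lie group acting transitively on
a manifold $M$, an invariant family $\B$ of permitted pieces,
and the group $V(P)$ of piecewise $G$ transformations of a piece $P$.
Assume that $G$ is dense in a perfect Lie group,
or that $G$ is affine and satisfies one of two mild conditions
(Definition \ref{conditions}).
Then every isomorphism from $V(P)$ to another group of this kind
is induced by a piecewise analytic map.
In the simply connected case, this map is a scissors congruence followed by
a diffeomorphism that conjugates the groups $G$ and matches the families $\B$.
We do not assume that $G$ is finitely generated or arithmetic,
and we put none of these conditions on the second group.

It follows that $\Aut(P)$ is a complete invariant of $P$ up to
scissors congruence and similarity,
and that all its automorphisms are inner (Corollary \ref{hilbert}).
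For example, the groups of a cube and of a regular tetrahedron
are not isomorphic, although they have the same homology.
We also classify higher-dimensional Stein groups (Theorem \ref{stein}),
which answers the question of Cornulier and Lacourte,
and groups of piecewise projective transformations (Theorem \ref{projective}).

As in \cite{Ma}, we regard $V(P)$ as a topological full group
and use Rubin's theorem to turn an isomorphism into a cocycle.
The usual next step is to show that all cocycles come from homomorphisms
\cite{Li,Ma}.
This is false here, for instance when $G$ is a dense free subgroup of $SO(3)$.
Instead, we trivialize the cocycle only on a small ball and
only for a dense set of small elements.
After $k$ rounds of taking commutators, we obtain elements whose distance
from the identity is doubly exponentially small in $k$,
while the number of their discontinuities is only exponential.
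Hence some ball avoids all these discontinuities and is still much larger
than the displacements.
Whatever these elements generate inside the ball is then free of
discontinuities. This forces the map to be analytic on the ball,
and analytic continuation does the rest.

The commutator construction goes back to Zassenhaus,
and appears in similar forms in \cite{CG,BG} and
in the Solovay-Kitaev theorem \cite{DN}.
Counting discontinuities of long words is a standard tool
for interval exchanges \cite{No}.
For translations we use a connectivity argument of the kind familiar from
one-ended groups \cite{CJ}; the work of J. Kellendonk and L. Sadun \cite{KS}
on model sets is close to that case.
Rigidity of dense subgroups has also been studied for orbit equivalences
that are measurable \cite{Io,DV} or continuous on the manifold itself \cite{Re}.
Our maps are continuous only on a totally disconnected extension of $M$,
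and we need no spectral gap.

This paper is organized as follows.
Section 2 introduces geometries, their groupoids, and the singular sets of
a cocycle.
In Section 3, we show that a dense set of elements without singularities
yields an analytic conjugacy.
Section 4 constructs such elements for perfect groups,
and Section 5 does so for affine groups.
Section 6 contains the classification and its applications.
In Section 7, we show that some hypothesis on $G$ is necessary,
and we list cases that our method does not reach.

\section{Preliminaries}

\subsection{Geometries}

We give each manifold a Riemannian metric.
Its choice is immaterial, since all estimates take place in compact sets.
Balls are open, relatively compact and of small radius.
We write $A\Subset U$ if $\overline A$ is a compact subset of $U$.
A compact set $Z$ is called \emph{thin} if there are $C,\theta>0$ such that
the $r$-neighborhood of $Z$ has volume at most $Cr^\theta$ for all small $r$.
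The boundaries of polytopes and of bounded Lipschitz domains are thin,
and so are those of bounded semialgebraic sets \cite{Wo}.

\begin{definition}\label{geometry}
A \emph{geometry} is a triple $(M,G,\B)$ as follows.
\begin{enumerate}
\item $G$ is a subgroup of $PGL_{d+1}(\R)$ for some $d$, with closure $H$.
The set $M\subset\RP^d$ is an $H$-orbit which is a connected embedded
submanifold of positive dimension and lies in no hyperplane.
\item $\B$ is a $G$-invariant basis for the topology of $M$.
Its members, called \emph{pieces}, are relatively compact regular open sets
with thin boundary.
It is closed under intersection, union and difference,
taken in the Boolean algebra of regular open sets.
\end{enumerate}
The geometry is \emph{polytopal} if the closure of every piece is
a finite union of simplices.
An \emph{isomorphism of geometries} is an analytic diffeomorphism
$h:M_1\to M_2$ with $hG_1h^{-1}=G_2$ and $h\B_1=\B_2$.
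\end{definition}

The identity component of $H$ is transitive on $M$,
and all $G$-orbits are dense.
We regard the Lie algebra $\h$ of $H$ as a Lie algebra of vector fields on $M$.
Neither $G$ nor $\B$ needs to be countable.

\begin{example}
\begin{enumerate}
\item Euclidean space $\mathbb E^n\subset\RP^n$,
hyperbolic space $\mathbb H^n\subset\RP^n$ and
the sphere $\mathbb S^n\subset\R^{n+1}\subset\RP^{n+1}$ are geometries,
with all isometries and all polytopes.
One may also take any dense group of isometries and
any invariant family of polytopes as in (2) above.
\item Let $\Gamma\subset\R^n$ be a dense subgroup and
let $\Lambda\subset GL_n(\R)$ be a group preserving $\Gamma$.
We call a polytopal geometry $(\R^n,\Gamma\rtimes\Lambda,\B)$
a \emph{Stein geometry}.
Stein's groups arise when $n=1$, $\Lambda\subset(0,\infty)$,
and $\B$ is generated by the intervals with endpoints in $\Gamma$.
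\item By Chevalley's theorem, every connected component of a homogeneous space
of a real linear algebraic group, of positive dimension, occurs as some $M$.
One can take $\B$ to consist of semialgebraic sets.
\end{enumerate}
\end{example}

\begin{definition}\label{conditions}
We consider the following three conditions on a geometry.
\begin{enumerate}
\item[(A)] There is a closed connected subgroup $N\subset H$,
whose Lie algebra satisfies $[\n,\n]=\n$,
such that $N$ is transitive on $M$ and $G\cap N$ is dense in $N$.
\item[(B)] The geometry is polytopal and $M=\R^n$.
The group $G$ contains a dense group of translations and an affine map whose
linear part is a scalar $\lambda$ with $0<|\lambda-1|\leq1/10$.
Here $\lambda$ is real, or is complex and $\R^n=\C^{n/2}$.
\item[(C)] The geometry is polytopal and $M=\R^n$.
The group $G$ contains a finitely generated group $\Gamma$ of translations
such that $\rank\xi(\Gamma)\geq3$ for every nonzero linear form $\xi$.
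\end{enumerate}
\end{definition}

Linearity of $H$ is used through the following lemma.

\begin{lemma}\label{linear}
Let $U\subset M$ be nonempty and open, and let $(g_j)_j$ be a sequence in $H$.
Suppose that for every nonempty open $U'\subset U$ we have
$g_jU'\cap U'\neq\emptyset$ for all large $j$. Then $g_j\to1$.
In particular, only the identity fixes $U$ pointwise.
\end{lemma}

\begin{proof}
Represent the $g_j$ by matrices of norm one, and let $T$ be a limit point of
these matrices. For $p\in U$ there are $p_j\to p$ with $g_jp_j\to p$.
Hence $Tv\wedge v=0$ for any vector $v$ representing $p$.
By analyticity this holds for all $p\in M$.
So $M$ is covered by the projectivized eigenspaces of $T$,
which are finitely many disjoint closed sets.
As $M$ is connected and lies in no hyperplane, $T$ is a scalar.
\end{proof}

\subsection{Groupoids and topological full groups}

Let $X$ be the Stone space of the Boolean ring $\B$.
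It is locally compact, Hausdorff and totally disconnected,
and has no isolated points.
Its compact open sets $\hat A$ correspond to the pieces $A$,
and we use this correspondence freely.
There is a continuous $G$-equivariant surjection $q:X\to M$ with
\[
q(\hat A)=\overline A,\qquad q^{-1}(A)\subset\hat A .
\]
In particular, every nonempty open subset of $X$ contains $q^{-1}(U)$
for some nonempty open $U\subset M$.
Hence $G\curvearrowright X$ is minimal.
By Lemma \ref{linear}, an element of $G$ is determined by
its germ at any point of $X$.

\begin{definition}
Let $P,Q$ be nonempty pieces.
A \emph{scissors congruence} from $P$ to $Q$ is a homeomorphism
$\hat P\to\hat Q$ which locally agrees with elements of $G$.
We write $V(P)$ for the group of scissors congruences from $P$ to itself.
\end{definition}

By compactness, a scissors congruence cuts $P$ into finitely many pieces
and moves each by an element of $G$.
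Thus $V(P)$ is the topological full group of the ample groupoid
$\G(P):=(X\rtimes G)|\hat P$.
We write $D(\cdot)$ for the derived subgroup.

Let $(M_i,G_i,\B_i)$, $i=1,2$, be geometries with nonempty pieces $P_i$.
We call a homeomorphism $\phi:\hat P_1\to\hat P_2$ \emph{compatible} if,
for every $g\in G_1$, the map $\phi g\phi^{-1}$ locally agrees with
elements of $G_2$ wherever it is defined.
An isomorphism $\G(P_1)\to\G(P_2)$ is the same thing as
a homeomorphism $\phi$ such that $\phi$ and $\phi^{-1}$ are compatible.

\begin{lemma}\label{rubin}
Every isomorphism $V(P_1)\to V(P_2)$, and every isomorphism
$D(V(P_1))\to D(V(P_2))$, is the conjugation by a homeomorphism $\phi$
such that $\phi$ and $\phi^{-1}$ are compatible.
\end{lemma}

\begin{proof}
Let $Y\subset\hat P_i$ be open, and let $x,gx\in Y$ with $g\in G_i$.
If $gx\neq x$, choose $g'\in G_i$ and a compact open neighborhood $O$ of $x$
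such that $O$, $gO$, $g'O$ are disjoint subsets of $Y$.
The $3$-cycle $O\to gO\to g'O\to O$ is a commutator supported in $Y$,
and it has the germ of $g$ at $x$.
If $gx=x$, a product of two such $3$-cycles has this germ.
So $D(V(P_i))$ realizes all germs in $\G(P_i)$,
and its subgroup supported in $Y$ has dense orbits in $Y$.

Rubin's theorem \cite[Corollary 3.5]{Ru} (see also \cite{BEM}) concerns
faithful actions on locally compact Hausdorff spaces without isolated points.
It assumes that, for every open $Y$ and $x\in Y$, the orbit of $x$ under
the subgroup supported in $Y$ is dense in a neighborhood of $x$,
and it states that any two such actions of a group are conjugate.
This gives $\phi$. Since all germs are realized,
$\phi$ and $\phi^{-1}$ are compatible.
\end{proof}

\subsection{The cocycle and its singular sets}

From now until the end of Section 5,
we fix a compatible homeomorphism $\phi:\hat P_1\to\hat P_2$.
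For $g\in G_1$ and $x\in\hat P_1\cap g^{-1}\hat P_1$,
there is a unique $c(g,x)\in G_2$ such that $\phi g=c(g,x)\phi$ near $x$.
The function $c(g,\cdot)$ is locally constant, and
$c(g'g,x)=c(g',gx)c(g,x)$ when the right-hand side is defined.

\begin{definition}
A point $p\in M_1$ is \emph{regular} for $g\in G_1$ if $p,gp\in P_1$ and
$c(g,\cdot)$ is constant on $q_1^{-1}(U)$ for some neighborhood $U$ of $p$.
The closed set of all other points of $M_1$ is
the \emph{singular set} $\Sigma(g)$.
We say that $g$ is \emph{unbroken} on a ball $B$
if $B\cap\Sigma(g)=\emptyset$.
\end{definition}

If $g$ is unbroken on $B$, then $c(g,\cdot)$ is constant on $q_1^{-1}(B)$.
We call this constant the \emph{value} of $g$ on $B$.
The cocycle identity gives
\begin{equation}\label{chain}
\Sigma(g'g)\subset\Sigma(g)\cup g^{-1}\Sigma(g'),\qquad
\Sigma(g^{-1})=g\Sigma(g).
\end{equation}
The level sets of $c(g,\cdot)$ are finitely many pieces, and
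$\Sigma(g)\cap P_1\cap g^{-1}P_1$ lies in the union of their boundaries.
So this set lies in a thin set, and in the cases (B) and (C)
it lies in finitely many hyperplanes.

\section{Unbroken elements and analytic conjugacies}

\begin{definition}
We say that $\phi$ has \emph{enough unbroken elements} if there are
a ball $B\subset P_1$ and a closed connected subgroup $N\subset H_1$,
transitive on $M_1$, such that the elements of $G_1\cap N$ unbroken on $B$
are dense in a neighborhood of $1$ in $N$.
\end{definition}

\begin{proposition}\label{local}
Suppose that $\phi$ has enough unbroken elements.
Then there is an analytic diffeomorphism $h$ from a ball $B_1\subset P_1$
onto an open set $B_2\subset P_2$ such that
$\phi(A)=h(A)$ for all pieces $A\Subset B_1$.
Near any point of $\hat P_1$, the map $\phi$ has the form $g_2hg_1$
with $g_i\in G_i$.
\end{proposition}

\begin{proof}
Put $F:=q_2\circ\phi$. Let $B,N$ be as in the definition,
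and choose a ball $B'\Subset B$.
Take a symmetric open neighborhood $\Omega\subset N$ of $1$
with $\Omega^3B'\subset B$, so small that the set
$E$ of elements of $G_1\cap\Omega$ unbroken on $B$ is dense in $\Omega$.
Write $\rho(u)$ for the value of $u\in E$ on $B$.
By \eqref{chain}, a product of at most three elements of $E\cup E^{-1}$
is unbroken on $B'$, and its value is the corresponding product of values.

We claim that if $v_j\to1$ are unbroken on $B'$,
then their values $\gamma_j$ tend to $1$.
Choose a nonempty open $U\subset M_2$ with
$q_2^{-1}(U)\subset\phi(q_1^{-1}(B'))$.
For any nonempty open $U'\subset U$, the open set $F^{-1}(U')$ contains
$q_1^{-1}(U'')$ for some nonempty open $U''\subset B'$.
Take $x\in q_1^{-1}(U'')$.
For large $j$, both $F(x)$ and $\gamma_jF(x)=F(v_jx)$ lie in $U'$.
So the claim follows from Lemma \ref{linear}.

Applying the claim to products $u_ju_l^{-1}$, we see that
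$\rho$ extends to a continuous map $\Omega\to H_2$.
Applying it to products $u_ju_j'(u_j'')^{-1}$, we get
$\rho(gg')=\rho(g)\rho(g')$ whenever $g,g',gg'\in\Omega$.
Thus $\rho$ is a continuous local homomorphism,
and so it is analytic near $1$.

For $\delta>0$, consider the points of $B'$ having a neighborhood $U$
such that $F(q_1^{-1}(U))$ has diameter less than $\delta$.
They form a dense open subset of $B'$, because $F$ is continuous.
By the Baire category theorem, there are $p_0\in B'$ and $y_0\in M_2$ such that
$F(x_j)\to y_0$ whenever $q_1(x_j)\to p_0$.
Since $N$ is transitive, there is an analytic map $p\mapsto g_p\in\Omega$,
defined near $p_0$, with $g_pp=p_0$ and $g_{p_0}=1$.
Let $q_1(x)=p$, and choose $u_j\in E$ converging to $g_p$. Then
\[
\rho(g_p)F(x)=\lim_j\rho(u_j)F(x)=\lim_jF(u_jx)=y_0 .
\]
Hence $F=h\circ q_1$ over a neighborhood of $p_0$,
where $h(p):=\rho(g_p)^{-1}y_0$ is analytic.

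Restrict $h$ to a ball $B_1$ on which it has constant rank.
For a piece $A\Subset B_1$ we have $h(\overline A)=\overline{\phi(A)}$.
This set has interior points when $A\neq\emptyset$,
so $h$ is a submersion, and in particular an open map.
Suppose $h(p)=h(p')$ with $p\neq p'$, and take disjoint pieces
$A,A'\Subset B_1$ containing $p,p'$.
Then the closures of the disjoint open sets $\phi(A)$ and $\phi(A')$
share the nonempty open set $h(A)\cap h(A')$, which is impossible.
So $h$ is a diffeomorphism onto an open set $B_2$.
As pieces are regular open, $\phi(A)=h(A)$ for all $A\Subset B_1$.

Finally, for $x\in\hat P_1$ choose $g_1\in G_1$ with $q_1(g_1x)\in B_1$.
Then $\phi=c(g_1,x)^{-1}hg_1$ near $x$.
\end{proof}

\begin{proposition}\label{global}
In Proposition \ref{local}, suppose that $\phi^{-1}$ is also compatible.
\begin{enumerate}
\item We have $h_*\h_1=\h_2$ on $B_2$.
\item If $M_1$ and $M_2$ are simply connected,
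then $h$ extends to an analytic diffeomorphism $M_1\to M_2$.
\item Any such extension is an isomorphism of geometries,
and $\phi=h\circ v$ for a scissors congruence $v$ from $P_1$ to $h^{-1}(P_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every piece $A'\Subset B_2$ is contained in $h(A)=\phi(A)$
for some piece $A\Subset B_1$. Hence $\phi^{-1}(A')=h^{-1}(A')$,
and the roles of the two geometries are now symmetric.
Let $g\in G_1$, and let $U\subset B_1\cap g^{-1}B_1$ be a ball.
Near a point of $U\setminus\Sigma(g)$ we have
\begin{equation}\label{conj}
h\circ g=\sigma\circ h
\end{equation}
for some $\sigma\in G_2$. By analyticity, this holds on all of $U$.

(1)\:
Fix a ball $U\Subset B_1$.
For $g\in G_1$ near $1$, equation \eqref{conj} on $U$ defines
$\sigma=\sigma(g)$, and $\sigma$ is multiplicative near $1$.
Lemma \ref{linear} shows that $\sigma(g)\to1$ as $g\to1$.
As in the previous proof, $\sigma$ extends to a continuous local homomorphism
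from $H_1$ to $H_2$, still satisfying \eqref{conj}.
Differentiating gives $h_*\h_1\subset\h_2$, and equality follows by symmetry.

(2)\:
Let $\tilde H_i$ be the universal cover of the identity component of $H_i$.
By (1), $\sigma$ integrates to an isomorphism $\tilde H_1\to\tilde H_2$.
Fix $p\in U$. The stabilizers of $p$ and $h(p)$ in these groups
are connected, because the $M_i$ are simply connected,
and their Lie algebras correspond.
So we obtain an equivariant analytic diffeomorphism $M_1\to M_2$
sending $p$ to $h(p)$.
It agrees with $h$ near $p$, and therefore on $B_1$.

(3)\:
The translates of $B_1$ cover the connected space $M_1$.
Hence $G_1$ is generated by the elements $g$ with $gB_1\cap B_1\neq\emptyset$.
For these, \eqref{conj} and analyticity give $hgh^{-1}\in G_2$.
By symmetry, $hG_1h^{-1}=G_2$.
Every piece in $\B_1$ is a finite union of translates of pieces $A\Subset B_1$.
So $h\B_1\subset\B_2$, and again equality follows by symmetry.
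Finally, $v:=h^{-1}\phi$ is locally of the form $(h^{-1}g_2h)g_1\in G_1$.
\end{proof}

\section{Dense subgroups of perfect Lie groups}

In this section, we assume that the first geometry satisfies (A).
Fix an inner product on $\n$ and an orthonormal basis $e_1,\dots,e_m$.
Let $|g|$ be the distance from $g\in N$ to $1$
in the associated right invariant metric.
Then $|gg'|\leq|g|+|g'|$, and $|g|$ is comparable to $\|\log g\|$ near $1$.

Since $[\n,\n]=\n$, we can fix $0<\eta\leq1/(8\sqrt m)$ and $T>0$
with the following property.
Whenever $\|\xi_i-e_i\|\leq\eta$ for all $i$, each $e_l$ can be written as
\begin{equation}\label{brackets}
e_l=\sum_{i,j}t_{ij}[\xi_i,\xi_j],\qquad|t_{ij}|\leq T .
\end{equation}

\begin{definition}
An \emph{$\ep$-frame} is a tuple $(u_1,\dots,u_m)$ in $G_1\cap N$ such that
$\|\log u_i-\ep e_i\|\leq\eta\ep$ for all $i$.
\end{definition}

By density, $\ep$-frames exist for all small $\ep>0$.

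\begin{lemma}\label{shrink}
There are $K,L\geq1$ such that, for all sufficiently small $\ep$,
every $\ep$-frame gives rise to a $K\ep^2$-frame
whose members are words of length at most $L$ in the original frame.
\end{lemma}

\begin{proof}
Write $\log u_i=\ep\xi_i$. By the Campbell-Hausdorff formula,
$\log[u_i,u_j]=\ep^2[\xi_i,\xi_j]+O(\ep^3)$.
Given $l$, take $t_{ij}$ as in \eqref{brackets} and put
\[
u_l':=\prod_{i,j}[u_i,u_j]^{\lfloor Kt_{ij}\rfloor}.
\]
Then $\|\log u'_l-K\ep^2e_l\|\leq C\ep^2+C_K\ep^3$,
where the first term comes from rounding and $C$ does not depend on $K$.
Choose $K\geq\max\{1,2C/\eta\}$, and then $\ep$ so small that $C_K\ep\leq C$.
The words have length at most $L:=4m^2(KT+1)$.
\end{proof}

\begin{lemma}\label{steer}
There are $C,\kappa>0$ with the following property.
Let $|g|\leq\kappa$, and let an $\ep$-frame be given, with $\ep$ small.
Then there is a word $w=s_l\cdots s_1$ in the frame such that
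$|wg|\leq C\ep$ and $|s_j\cdots s_1|\leq C|g|$ for all $j$.
\end{lemma}

\begin{proof}
Put $\xi:=\log g$, and suppose $\|\xi\|\geq\sqrt m\,\ep$.
Choose $i$ with $|\langle\xi,e_i\rangle|\geq\|\xi\|/\sqrt m$.
For one of the two signs,
$\|\xi\pm\ep e_i\|\leq\|\xi\|-\ep/(2\sqrt m)$. Moreover,
\[
\|\log(u_i^{\pm1}g)-(\xi\pm\ep e_i)\|\leq\eta\ep+O(\ep\|\xi\|),
\]
which is at most $\ep/(4\sqrt m)$ if $\kappa$ is small.
Thus, multiplying $g$ on the left by $u_i^{\pm1}$ decreases $\|\log g\|$
by at least $\ep/(4\sqrt m)$.
Repeat this until the norm is below $\sqrt m\,\ep$.
All the elements $s_j\cdots s_1g$ obtained on the way
satisfy $\|\log(s_j\cdots s_1g)\|\leq\|\xi\|$, and the lemma follows.
\end{proof}

\begin{proposition}\label{caseA}
Under condition (A), $\phi$ has enough unbroken elements.
\end{proposition}

\begin{proof}
Start with an $\ep_0$-frame, where $\ep_0\leq1/(2K)$ will be chosen below.
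Repeated use of Lemma \ref{shrink} gives an $\ep_k$-frame for every $k$, with
\[
K\ep_k=(K\ep_0)^{2^k}.
\]
Let $\Sigma_k$ be the union of the sets $\Sigma(u^{\pm1})$,
where $u$ runs over the $k$-th frame.
By \eqref{chain}, $\Sigma_{k+1}$ is covered by at most $2mL$ sets
$w^{-1}\Sigma_k$ with $|w|=O(\ep_k)$.
Since $\ep_{k+1}\leq\ep_k/2$, induction gives for $j\leq k$
\begin{equation}\label{cover}
\Sigma_k\subset\bigcup_{w\in W_{j,k}}w^{-1}\Sigma_j,\qquad
\#W_{j,k}\leq(2mL)^{k-j},\qquad |w|\leq C_1\ep_j ,
\end{equation}
where $C_1$ does not depend on $j,k$ or $\ep_0$.
We may assume that the members of an $\ep$-frame have size at most $C_1\ep$.

Fix balls $O_1\Subset O_2\Subset O_3\Subset P_1$.
Choose $\ep_0$ so small that every $w\in N$ with $|w|\leq C_1\ep_0$
is $2$-bi-Lipschitz on $O_3$, maps $O_2$ into $O_3$, and maps $O_3$ into $P_1$.
Then $\Sigma_0\cap O_3$ lies in a thin set.
By \eqref{cover} with $j=0$, there are $C,\theta>0$ such that
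\[
\operatorname{vol}\{z\in O_1\mid d(z,\Sigma_k)<r\}\leq C(2mL)^kr^\theta
\]
for all $k$ and all small $r$.
For $r=\sqrt{\ep_k}$, the right-hand side tends to $0$ as $k\to\infty$.
So, for every large $j$, there is $z\in O_1$ with
$B(z,\sqrt{\ep_j})\cap\Sigma_j=\emptyset$.

The elements of $W_{j,k}$ move the points of $O_2$ by $O(\ep_j)$,
uniformly in $k$. If $j$ is large enough, they therefore map
$B(z,\sqrt{\ep_j}/2)$ into $B(z,\sqrt{\ep_j})$.
Fix such a $j$. Using \eqref{cover} again, we obtain
\[
B(z,\sqrt{\ep_j}/2)\cap\Sigma_k=\emptyset\qquad\text{for all }k\geq j .
\]
Put $B:=B(z,\sqrt{\ep_j}/4)$, and let $g\in N$ be so close to $1$ that
all elements of size at most $C|g|$ map $B$ into $B(z,\sqrt{\ep_j}/2)$,
with $C$ as in Lemma \ref{steer}.
That lemma gives words $w_k$ in the $k$-th frame with $w_k\to g^{-1}$.
By \eqref{chain}, $w_k$ is unbroken on $B$ for $k\geq j$.
\end{proof}

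\section{Groups of affine transformations}

In this section $M_1=\R^n$, and we take $N$ to be the group of translations.
A translation is identified with its vector.

\subsection{Groups containing a homothety}

Assume (B), and let $\Gamma$ be the group of all translations in $G_1$.
Passing to an inverse if necessary, we obtain $a\in G_1$ with
linear part $\lambda$, where $|\lambda|\geq1$ and
$\mu:=\lambda-1$ satisfies $0<|\mu|\leq1/9$.
For $s\in\Gamma$ and any $b\in G_1$ with linear part $\lambda$,
the commutator $bsb^{-1}s^{-1}$ is the translation by $\mu s$.

\begin{lemma}\label{count}
Let $b\in G_1$ have linear part $\lambda$ and fixed point $o$.
Let $t\in\Gamma$ satisfy $|t|\leq R/8$.
Suppose that each of $\Sigma(b^{\pm1})$ and $\Sigma(\pm t)$ is covered
inside $B(o,R)$ by $m\geq0$ hyperplanes.
Then, for all $k\geq0$, each of $\Sigma(\pm\mu^kt)$ is covered
inside $B(o,R/2)$ by $3\cdot2^km$ hyperplanes.
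\end{lemma}

\begin{proof}
Apply the word $bsb^{-1}s^{-1}$ to a point of $B(o,r)$.
Since $b^{-1}$ does not increase the distance to $o$,
the letters $s^{\pm1}$ are applied at points of $B(o,r+|s|)$,
and the letters $b^{\pm1}$ at points of $B(o,r+2|s|)$.
Put $r_k:=R/2+\sum_{j\geq k}|\mu^jt|$, and let $m_k$ be the least number
of hyperplanes which suffices to cover each of $\Sigma(\pm\mu^kt)$
inside $B(o,r_k)$.
We have $r_{k+1}+|\mu^kt|=r_k$ and $r_{k+1}+2|\mu^kt|\leq R$.
Hence $m_0\leq m$, and \eqref{chain} gives $m_{k+1}\leq2m_k+2m$.
\end{proof}

\begin{proposition}\label{caseB}
Under condition (B), $\phi$ has enough unbroken elements.
\end{proposition}

\begin{proof}
After conjugating by a translation, we may assume that
the fixed point $o$ of $a$ lies in $P_1$.
Choose $R$ with $B(o,2R)\subset P_1$, and a basis $t_1,\dots,t_n\in\Gamma$
of $\R^n$ with $|t_i|\leq R/8$.
Let $\Gamma_k\subset\Gamma$ be the lattice spanned by the vectors $\mu^kt_i$.
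These lattices are all similar, so there is $C>0$ with two properties.
Every vector lies within $C|\mu|^k$ of $\Gamma_k$.
Every $s\in\Gamma_k$ is a sum of vectors $\pm\mu^kt_i$
whose partial sums have norm at most $C|s|$.

By Lemma \ref{count}, the singular sets of the $\pm\mu^kt_i$ are covered
inside $B(o,R/2)$ by $O(2^k)$ hyperplanes.
By the Borel-Cantelli lemma, almost every $z\in B(o,R/4)$ admits $k_0$ such that
\begin{equation}\label{avoid}
\text{all the $\pm\mu^kt_i$ are unbroken on $B(z,4^{-k})$ for $k\geq k_0$.}
\end{equation}
We choose such a $z$ which is moreover regular for each of
the countably many maps $sa$ with $s\in\bigcup_k\Gamma_k$ and $sa(z)\in P_1$.
Since $|\mu|<1/4$, we can enlarge $k_0$ so that
$(C+2C^2)|\mu|^k\leq4^{-k-2}$ for $k\geq k_0$.

Define $b_{k_0}:=s_{k_0}a$ and $b_{k+1}:=s_{k+1}b_k$,
choosing $s_k\in\Gamma_k$ so that $|b_kz-z|\leq C|\mu|^k$.
Then $|s_{k+1}|\leq2C|\mu|^k$.
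By the choice of $z$, there is $0<\delta\leq1/4$ such that
$b_k$ is unbroken on $B(z,\delta4^{-k})$ for $k=k_0$.
The same then holds for all $k\geq k_0$, by induction.
Indeed, let $p\in B(z,\delta4^{-k-1})$, and apply $s_{k+1}$ to $b_kp$
one summand $\pm\mu^{k+1}t_i$ at a time.
The distance to $z$ stays below
\[
|\lambda|\delta4^{-k-1}+(C+2C^2)|\mu|^k<4^{-k-1},
\]
so \eqref{avoid} and \eqref{chain} apply.

The fixed point $o_k$ of $b_k$ satisfies $|o_k-z|\leq C|\mu|^{k-1}$.
Put $R_k:=\delta4^{-k}/2$, and fix $k$ so large that
$|o_k-z|\leq R_k$ and $|\mu^kt_i|\leq R_k/8$ for all $i$.
Then $b_k$ and the $\pm\mu^kt_i$ are unbroken on $B(o_k,R_k)$.
So is $b_k^{-1}$, because $b_kB(o_k,R_k)\supset B(o_k,R_k)$.
Lemma \ref{count} with $m=0$ now shows that
all the $\pm\mu^jt_i$ with $j\geq k$ are unbroken on $B(o_k,R_k/2)$.
Therefore every $s\in\bigcup_{j\geq k}\Gamma_j$ with $C|s|<R_k/4$
is unbroken on $B(o_k,R_k/4)$.
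These vectors are dense in a neighborhood of $0$.
\end{proof}

\subsection{Groups containing many translations}

\begin{proposition}\label{caseC}
Under condition (C), $\phi$ has enough unbroken elements.
\end{proposition}

\begin{proof}
Let $\Gamma$ be as in (C). It is dense in $\R^n$,
since no nonzero linear form maps it into $\Z$.
Regard $\Gamma$ as a lattice in $E:=\Gamma\otimes\R$,
and fix a Euclidean norm $\|\cdot\|$ on $E$.
Let $\pi:E\to\R^n$ be the natural map and put $K:=\Ker\pi$.
Choose a ball $B(o,2r)\subset P_1$, and set
\[
Y:=\{\gamma\in\Gamma\mid|\pi(\gamma)|<r\}.
\]
By density, there is $R$ such that $Y$ and $K$ each lie within
distance $R$ of the other.
Let $S$ be the finite set of $s\in\Gamma$ with $\|s\|\leq2R+1$.
Take a finite set $\W_0$ of hyperplanes covering
$\Sigma(s)\cap P_1\cap(P_1-s)$ for all $s\in S$.

A \emph{chain} to $u\in Y$ is a sequence $0=\gamma_0,\dots,\gamma_l=u$ in $Y$
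whose successive differences lie in $S$.
Any path in $K$ from $0$ to a point within $R$ of $u$ yields a chain:
sample the path at steps of length at most one,
and move each sample by at most $R$ to a point of $Y$.
For any chain to $u$, \eqref{chain} gives
\begin{equation}\label{walls}
\Sigma(u)\cap B(o,r)\subset\bigcup_j\bigcup_{W_0\in\W_0}(W_0-\gamma_j).
\end{equation}

We claim that there is a finite set $\W_1$ of hyperplanes with
the following property.
If $u\in Y$ and neither of the hyperplanes $W$, $W+u$ belongs to $\W_1$,
then some chain to $u$ satisfies $W+\gamma_j\notin\W_0$ for all $j$.

If $W$ is not a $\Gamma$-translate of a member of $\W_0$, any chain will do.
So it suffices to treat the translates of one $W_0\in\W_0$.
Let $\Gamma'\subset\Gamma$ be its stabilizer, and let $E'\subset E$
be the span of $\Gamma'$. We denote images in $E/E'$ by a bar.
The group $\Gamma/\Gamma'$ is torsion free, so it is a lattice in $E/E'$,
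and it parametrizes the translates of $W_0$.
Put $e:=\dim(\R^n/\pi E')\geq1$, so that $\dim\bar K=\dim(E/E')-e$.
Choose $e-1$ elements of $\Gamma$ that are independent modulo $\pi E'$,
and a nonzero linear form $\xi$ vanishing on them and on $\pi E'$. Then
\[
3\leq\rank\xi(\Gamma)\leq\dim(E/E')-(e-1),
\]
and hence $\dim\bar K\geq2$.

Take $R_0$ such that $W_0+\beta\in\W_0$ implies $\|\bar\beta\|\leq R_0$.
Put into $\W_1$ the finitely many $W_0+\beta$
with $\|\bar\beta\|\leq R_0+2R$.
Suppose that $W=W_0+\beta$ and $W+u$ are not among these,
and choose $v\in K$ within $R$ of $u$.
The points $\bar\beta$ and $\bar\beta+\bar v$ lie outside
the closed ball of radius $R_0+R$ about $0$.
As $\dim\bar K\geq2$, they can be joined in $\bar\beta+\bar K$
by a path that avoids this ball.
Lift it to a path in $K$ from $0$ to $v$.
The resulting chain satisfies $\|\bar\beta+\bar\gamma_j\|>R_0$ for all $j$,
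and the claim is proved.

Now choose a ball $B\Subset B(o,r)$ whose closure meets no member of $\W_1$.
Let $u\in Y$ be so small in $\R^n$ that $B+u$ meets no member of $\W_1$ either.
Suppose that $u$ is not unbroken on $B$.
Then two of the polytopal level sets of $c(u,\cdot)$ meet inside $B$
along a relatively open subset of a hyperplane $W$,
and this subset lies in $\Sigma(u)$.
The claim applies to $W$. By \eqref{walls}, $\Sigma(u)\cap B$ is then covered
by finitely many hyperplanes different from $W$, which is a contradiction.
\end{proof}

\section{Classification of scissors automorphism groups}

We can now prove the main theorem.

\begin{theorem}\label{main}
For $i=1,2$, let $(M_i,G_i,\B_i)$ be a geometry and
let $P_i$ be a nonempty piece.
Suppose that the first geometry satisfies (A), (B) or (C).
Then every isomorphism $V(P_1)\to V(P_2)$ or $D(V(P_1))\to D(V(P_2))$
is the conjugation by a homeomorphism $\phi:\hat P_1\to\hat P_2$
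with the following properties.
\begin{enumerate}
\item There is an analytic diffeomorphism $h$ between open subsets of
$M_1$ and $M_2$, with $h_*\h_1=\h_2$, such that $\phi$ is locally of
the form $g_2hg_1$ with $g_i\in G_i$.
\item If $M_1$ and $M_2$ are simply connected,
then $h$ extends to an isomorphism of geometries, and $\phi=h\circ v$
for a scissors congruence $v$ from $P_1$ to $h^{-1}(P_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{rubin} gives $\phi$.
It has enough unbroken elements by Proposition \ref{caseA},
\ref{caseB} or \ref{caseC}.
Now apply Propositions \ref{local} and \ref{global}.
\end{proof}

\begin{theorem}\label{classification}
In Theorem \ref{main}, suppose that $M_1$ and $M_2$ are simply connected.
The following conditions are equivalent.
\begin{enumerate}
\item The groups $V(P_1)$ and $V(P_2)$ are isomorphic.
\item The groups $D(V(P_1))$ and $D(V(P_2))$ are isomorphic.
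\item The groupoids $\G(P_1)$ and $\G(P_2)$ are isomorphic.
\item There is an isomorphism of geometries $h$ such that
$h(P_1)$ is scissors congruent to $P_2$.
\end{enumerate}
Moreover, $\Out(V(P_1))\cong\mathcal N/G_1$, where $\mathcal N$ is the group of
automorphisms $h$ of the first geometry such that
$h(P_1)$ is scissors congruent to $P_1$.
\end{theorem}

\begin{proof}
The implications (4)$\implies$(3)$\implies$(1)$\implies$(2) are clear,
and (2)$\implies$(4) follows from Theorem \ref{main}.
Every nonempty open subset of $\hat P_1$ supports a nontrivial element of
$V(P_1)$, so only the identity homeomorphism centralizes $V(P_1)$.
By Theorem \ref{main}, the automorphism group of $V(P_1)$ therefore consists of
the maps $h\circ v$ with $h\in\mathcal N$.
Any germ of $h\circ v$ determines the coset $hG_1$.
This gives a homomorphism onto $\mathcal N/G_1$ with kernel $V(P_1)$.
\end{proof}

We next identify $h$ in the classical geometries.
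A \emph{similarity} is a bijection which multiplies all distances by a constant.
Between spaces of curvature $\pm1$, every similarity is an isometry.

\begin{theorem}\label{isometric}
For $i=1,2$, let $(M_i,G_i,\B_i)$ be a polytopal geometry, where $M_i$ is
a Euclidean, spherical or hyperbolic space of dimension at least two, and
$G_i$ is a group of isometries whose closure contains
all orientation preserving isometries.
Then the conclusions of Theorems \ref{main} and \ref{classification} hold,
and $h$ is a similarity.
\end{theorem}

\begin{proof}
The isometry group has perfect Lie algebra except for $\mathbb E^2$,
so (A) holds in all other cases.
For $\mathbb E^2$, the group $G_1$ contains a rotation by a small nonzero angle,
and commutators provide a dense group of translations. So (B) holds.
The pullback by $h$ of the Riemannian metric of $M_2$ is $G_1$-invariant,
and hence $H_1$-invariant.
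As $H_1$ is transitive on unit tangent vectors,
it is a constant multiple of the metric of $M_1$.
\end{proof}

When $G$ consists of all isometries and $\B$ of all polytopes,
$V(P)$ is the group $\Aut(P)$ of \cite{KLMMS}.

\begin{corollary}\label{hilbert}
Let $P$ and $Q$ be nonempty Euclidean, spherical or hyperbolic polytopes
of dimension at least two.
Then $\Aut(P)\cong\Aut(Q)$ if and only if they lie in the same space and
are scissors congruent, after rescaling $P$ in the Euclidean case.
Every automorphism of $\Aut(P)$ is inner.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{isometric}.
A similarity which maps $P$ to a scissors congruent polytope
preserves volume, so it is an isometry. Thus $\mathcal N=G$.
\end{proof}

In particular, $\Aut(P)$ determines the volume of a spherical or
hyperbolic polytope.
By Dehn's solution of Hilbert's third problem \cite{De},
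the groups of a cube and of a regular tetrahedron are not isomorphic.
They have the same homology by \cite[Theorem A]{KLMMS}.

\begin{theorem}\label{stein}
For $i=1,2$, let $(\R^{n_i},\Gamma_i\rtimes\Lambda_i,\B_i)$ be a Stein geometry,
and suppose that the first satisfies (A), (B) or (C).
Then the map $h$ in Theorem \ref{main} is affine.
In particular, $V(P_1)\cong V(P_2)$ if and only if $n_1=n_2$ and
there is an invertible affine map $h$, with linear part $T$, such that
\[
T\Gamma_1=\Gamma_2,\qquad h(\Gamma_1\rtimes\Lambda_1)h^{-1}=\Gamma_2\rtimes\Lambda_2,
\qquad h\B_1=\B_2 ,
\]
and $h(P_1)$ is scissors congruent to $P_2$.
In that case $T\Lambda_1T^{-1}=\Lambda_2$.
\end{theorem}

\begin{proof}
Let $W$ be a hyperplane containing a facet of a piece in $\B_1$,
and let $\xi$ be a nonzero linear form which is constant on $W$.
Since $h\B_1=\B_2$, an open subset of $W$ is mapped into a hyperplane $W'$.
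By analyticity $h(W)\subset W'$, and equality holds
because $h(W)$ is open and closed in $W'$.
Let $\xi'\neq0$ be a linear form which is constant on $W'$.

For $t\in\Gamma_1$ the map $hth^{-1}$ is affine.
So $h(W+t)$ is a hyperplane, equal to or disjoint from $W'$.
Since $\Gamma_1$ is dense, it follows that $\xi'\circ h=f\circ\xi$
for a diffeomorphism $f$ of $\R$.
The map $hth^{-1}$ permutes the level sets of $\xi'$,
and so induces an affine map of $\R$.
This map is conjugate under $f$ to a translation.
It is therefore trivial or without fixed points, and hence is a translation.
Thus $f(s+\xi(t))-f(s)$ does not depend on $s$, and by density $f$ is affine.

The forms $\xi$ that arise from facets span the dual space,
and hence so do the corresponding forms $\xi'$.
Therefore $h$ is affine.
The rest follows from Theorem \ref{classification}.
\end{proof}

\begin{example}
\begin{enumerate}
\item Let $\Gamma=\R^n$, let $\Lambda$ be trivial,
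and let $\B$ be generated by the boxes with sides parallel to the axes.
Then (C) holds, and $V(P)$ is the group of rectangle exchanges of $P$.
An affine map preserving $\B$ has monomial linear part.
So every isomorphism between groups of rectangle exchanges is induced by
a rectangle exchange composed with a monomial map.
This answers \cite[Question 1.14]{CL}.
\item For Stein's groups $V(\Gamma,\Lambda,\ell)$, condition (B) holds
when $\Lambda$ is not cyclic, and (C) holds when $\rank\Gamma\geq3$.
In these cases Theorem \ref{stein} gives the classification in the form found
in \cite{Ma}, without assuming that $\Lambda$ is finitely generated.
\end{enumerate}
\end{example}

\begin{theorem}\label{projective}
For $i=1,2$, let $(\RP^{n_i},G_i,\B_i)$ be a geometry
such that the closure of $G_i\subset PGL_{n_i+1}(\R)$
contains $PSL_{n_i+1}(\R)$.
Then every isomorphism $V(P_1)\to V(P_2)$ is induced by a scissors congruence
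followed by a projective transformation which is an isomorphism of geometries.
In particular, if $G_i=PSL_{n_i+1}(A_i)$ for dense subrings $A_i\subset\R$
and $V(P_1)\cong V(P_2)$, then $n_1=n_2$ and $A_1=A_2$.
\end{theorem}

\begin{proof}
Condition (A) holds, so we may apply Theorem \ref{main} (1).
It gives $n_1=n_2=:n$, and $h_*$ is an automorphism of $\mathfrak{sl}_{n+1}(\R)$
taking the stabilizer of $p$ to that of $h(p)$.
Every automorphism is the conjugation by some $g\in GL_{n+1}(\R)$,
possibly composed, when $n\geq2$, with $Z\mapsto-{}^tZ$.
The latter map turns point stabilizers into hyperplane stabilizers,
which fix no point, so it does not occur.
A point is determined by its stabilizer, and hence $h=g$.
Proposition \ref{global} (3) now gives the first assertion.
In the case of rings, the traces of $SL_{n+1}(A_1)$ and $SL_{n+1}(A_2)$
agree up to sign. The set of traces of $SL_{n+1}(A_i)$ is $A_i$,
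so $A_1=A_2$.
\end{proof}

\begin{remark}
Suppose that $M_1$ and $M_2$ are compact and simply connected,
and take $P_i=M_i$.
Theorem \ref{classification} then says that the actions
$G_i\curvearrowright X_i$ are conjugate as soon as they are
continuously orbit equivalent in the sense of \cite{Li}.
This includes dense free subgroups of $SO(3)$ acting on
$\mathbb S^2$, for which cocycle rigidity fails.
To see this, define a $\Z$-valued cocycle by giving one free generator
the value $1_{\hat A}$ and the others the value $0$,
where the piece $A$ is neither empty nor the whole sphere.
Its integral against the invariant probability measure is not an integer,
so it is not cohomologous to a homomorphism.
\end{remark}

\section{The remaining cases}

Some assumption on $G$ is needed in Theorem \ref{main}.
Without one, the group need not even determine the dimension.

\begin{example}
Let $G_1=\Z[1/2]^2\rtimes\langle2\rangle$ act on $\R^2$,
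let $\B_1$ be generated by the dyadic squares, and let $P_1$ be the unit square.
Repeated subdivision into four squares identifies $\hat P_1$ with
the space of infinite words in four letters.
Under this identification, $V(P_1)$ is the Higman-Thompson group $V_{4,1}$.
This group is also Stein's group $V(\Z[1/2],\langle4\rangle,1)$,
which comes from a geometry of dimension one.
\end{example}

For Stein's groups, conditions (B) and (C) both fail exactly when
$\Lambda$ is cyclic and $\rank\Gamma\leq2$.
The case of rank two is covered by Matui's theorem \cite{Ma},
and our argument does not reprove it.
The proof of Proposition \ref{caseC} breaks down there,
because a ball disconnects the line $\bar K$.

\begin{problem}
Classify the groups $V(P)$ of Stein geometries of dimension at least two
when condition (C) is weakened to $\rank\xi(\Gamma)\geq2$.
\end{problem}

Propositions \ref{local}, \ref{caseA}, \ref{caseB} and \ref{caseC}
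do not require $\phi^{-1}$ to be compatible.
So under (A), (B) or (C), every embedding of $\G(P_1)$ as an open subgroupoid
of $\G(P_2)$ with the same unit space is piecewise analytic as well.
Abstract embeddings of the groups need not come from such maps.

\begin{problem}
Describe all injective homomorphisms $\Aut(P)\to\Aut(Q)$ for
Euclidean, spherical and hyperbolic polytopes $P$ and $Q$.
\end{problem}

\end{document}
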